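\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CX}{\operatorname{C}(X)}
\newcommand{\BX}{\operatorname{B}(X)}
\newcommand{\BaireX}{\operatorname{Baire}_1(X)}
\newcommand{\partlims}{\operatorname{partlims}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\LI}{\operatorname{LI}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vphi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Partial limits of Borel functions]{Partial limits of Borel functions:\\
A direct solution of Miller's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

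\begin{abstract}
For a topological space $X$, give the set $\BX$ of real-valued Borel functions on $X$ the topology of pointwise convergence. Answering a question of Miller, Orenshtein and Tsaban proved that if the closure of every countable subset of $\BX$ is reached by iterated limits of partial functions, then it is reached by ordinary limits of sequences. We prove this theorem directly, without passing through covering properties. The proof rests on a countable set of two-valued functions that accumulates at zero and is closed under partial limits modulo a $\sigma$-ideal. The same argument gives their theorem on Baire class~1 functions, and shows that its assertion about that class needs no separation axiom.
\end{abstract}

\maketitle

\section{Introduction and basic notions}

Let $X$ be a topological space. Write $\CX$ and $\BX$ for the continuous and the Borel functions from $X$ to $\R$, regarded as subspaces of the product $\R^X$. Thus $f\in\overline{A}$ means that, on each finite subset of $X$, members of $A$ come arbitrarily close to $f$. A space is \emph{Fr\'echet--Urysohn} if, for all its subsets $A$, every point of $\overline{A}$ is the limit of a sequence from $A$. It is \emph{countably Fr\'echet--Urysohn} if this holds for countable $A$.

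Gerlits \cite{Ger} and Pytkeev \cite{Pyt} showed that, for Tychonoff $X$, the space $\CX$ is Fr\'echet--Urysohn as soon as all its closures can be obtained by taking limits of sequences repeatedly. The situation changes when the intermediate limits need not exist everywhere.

\begin{defn}[\cite{OT}]
Let $g_1,g_2,\dots$ be \emph{partial functions}, that is, real-valued functions defined on subsets of $X$. Their \emph{partial limit} $\lim_n g_n$ is the function $x\mapsto\lim_n g_n(x)$. Its domain consists of the points $x$ at which $g_n(x)$ is defined for all large $n$ and converges in $\R$. For $A\subseteq\R^X$, we write $\partlims(A)$ for the least set of partial functions that includes $A$ and is closed under partial limits.
\end{defn}

Orenshtein and Tsaban \cite{OT} showed that a problem of Gerlits and Nagy \cite{GN} amounts to asking whether the Gerlits--Pytkeev theorem remains true for partial limits. Bardyla, \v{S}upina and Zdomskyy \cite{BSZ} have since found a counterexample, assuming $\mathfrak{p}=\mathfrak{c}$. The Borel version was raised by Miller in 2005 (see \cite{OT}).

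\begin{prob}[Miller]
Suppose that $\overline{A}\subseteq\partlims(A)$ for every countable $A\subseteq\BX$. Must $\BX$ be countably Fr\'echet--Urysohn?
\end{prob}

The main theorem of \cite{OT} gives a positive answer. Its proof, the only one we know in the literature, has four steps. The hypothesis is translated into a property of Borel $\omega$-covers. This yields the Hurewicz property for Borel covers, and then the $\gamma$-property for Borel covers. Finally, the $\gamma$-property is translated back to functions. The last step selects from a sequence of covers, so it also relies on the Gerlits--Nagy equivalence between the $\gamma$-property and its selective form (cf.\ \cite[Lemma 4.1]{OT}).

In Section \ref{Borel} we keep the underlying plan, which is to bound and then to diagonalize, but carry it out with functions. The main device is a set of test functions with the two values $1/n$ and $n$. The small value makes the set accumulate at zero. The large value forces a sequence with $n\to\infty$ to diverge outside a negligible set, so that, up to negligible sets, partial limits produce nothing new. Both translations and the selective form of the $\gamma$-property become unnecessary. So do the disjoint refinements and the separate treatment of finite subcovers in the Hurewicz step. The proof uses no outside results. In Section \ref{Baire} we apply its two lemmas to functions of Baire class~1.

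\section{Borel functions (the Orenshtein--Tsaban Theorem)}\label{Borel}

\begin{thm}[{Orenshtein--Tsaban \cite[Theorem 2.1]{OT}}]\label{main}
Let $X$ be any topological space such that $\overline{A}\subseteq\partlims(A)$ for every countable $A\subseteq\BX$, the closure being taken in $\BX$. Then $\BX$ is countably Fr\'echet--Urysohn.
\end{thm}

There are two steps, linked by the usual notion of eventual domination. Throughout, $\N=\{1,2,\dots\}$.

\begin{defn}
A sequence of functions $\vphi_n\colon X\to\N$ is \emph{dominated on} $Y\subseteq X$ if there is $h\colon\N\to\N$ such that, for each $x\in Y$, we have $\vphi_n(x)\le h(n)$ for all large $n$.
\end{defn}

\subsubsection*{Step 1: Test functions}
Fix functions $\vphi_1\le\vphi_2\le\cdots$ from $X$ to $\N$. For $n\in\N$ and $F\subseteq\N$ with $|F|\le n$, put
$$t_{n,F}(x)=\begin{cases}1/n & \text{if }\vphi_n(x)\in F,\\ n & \text{otherwise.}\end{cases}$$
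Let $T$ be the countable set of these \emph{test functions}. The zero function $\zero$ is in $\overline{T}$: if $E\subseteq X$ is finite and $n\ge|E|$, then $t_{n,\vphi_n[E]}$ equals $1/n$ on $E$.

Allowing $n$ values at level $n$, and separating constant from increasing levels as we do below, are ideas from \cite[Proposition 2.6]{OT}, where the first is traced to \cite{GN}. For open covers, the corresponding result is due to Nowik, Scheepers and Weiss \cite{NSW}.

\begin{lem}\label{test}
If $\zero\in\partlims(T)$, then $(\vphi_n)$ is dominated on $X$.
\end{lem}

\begin{proof}
Call $Y\subseteq X$ \emph{small} if $(\vphi_n)$ is dominated on $Y$. A countable union of small sets is small: given witnesses $h_1,h_2,\dots$, take $h(n)=\max_{k\le n}h_k(n)$.

Let $C$ be the set of partial functions that agree with some member of $T$ on all but a small part of their domain. We show that $C$ is closed under partial limits. As $T\subseteq C$, this gives $\zero\in C$, and since test functions vanish nowhere, $X$ is then small.

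Let $g=\lim_k g_k$, where $g_k=t_{n_k,F_k}$ on $\dom(g_k)\setminus Y_k$ and each $Y_k$ is small. Then
$$g(x)=\lim_k t_{n_k,F_k}(x)\qquad\text{for all } x\in D:=\dom(g)\setminus\bigcup_k Y_k.$$
Keeping $g$ and $D$ fixed, pass to a subsequence along which $n_k$ is constant or strictly increasing.

Suppose that $n_k=n$ for all $k$. Let $F$ be the set of numbers that lie in $F_k$ for all large $k$. Each finite subset of $F$ is contained in some $F_k$, so $|F|\le n$. The value $t_{n,F_k}(x)$ is eventually $1/n$ if $\vphi_n(x)\in F$, and is infinitely often $n$ otherwise. Thus $g=t_{n,F}$ on $D$, and $g\in C$.

Suppose that $n_1<n_2<\cdots$, and let $x\in D$. The convergent sequence $t_{n_k,F_k}(x)$ equals $n_k$ for only finitely many $k$. Hence, for all large $k$,
$$\vphi_k(x)\le\vphi_{n_k}(x)\in F_k.$$
Thus $h(k)=\max(F_k\cup\{1\})$ witnesses that $D$ is small. Then all of $\dom(g)$ is small, and again $g\in C$.
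\end{proof}

\subsubsection*{Step 2: A diagonal sequence}
Domination is used in the standard way, to pick a diagonal. The argument is a version for functions of the one in \cite[Theorem 2.7]{OT}. See \cite{BRR, TZ} for related uses of domination.

\begin{lem}\label{diag}
Fix a $\sigma$-algebra on $X$ for which every sequence of measurable functions $X\to\N$ is dominated on $X$. Let $A\subseteq\R^X$ consist of measurable functions. Then for each $g\in\partlims(A)$, some sequence from $A$ converges to $g$ at every point of $\dom(g)$.
\end{lem}

\begin{proof}
The conclusion holds for $g\in A$, so it is enough to show that it passes to partial limits. Let $g=\lim_n g_n$, where $g_n(x)=\lim_m f_{n,m}(x)$ on $\dom(g_n)$ and $f_{n,m}\in A$. Let $\vphi_n(x)$ be the least $m$ such that
$$|f_{n,i}(x)-f_{n,j}(x)|\le 1/n\qquad\text{for all } i,j\ge m,$$
or $1$ if there is no such $m$. Such an $m$ exists whenever $x\in\dom(g_n)$. The functions $\vphi_n$ are measurable, so some $h$ dominates them on $X$.

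Let $x\in\dom(g)$. For all large $n$ we have $x\in\dom(g_n)$ and $\vphi_n(x)\le h(n)$. Taking $i=h(n)$ and letting $j\to\infty$, we get $|f_{n,h(n)}(x)-g_n(x)|\le 1/n$. Therefore $f_{n,h(n)}(x)\to g(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\vphi_n\colon X\to\N$ be Borel functions. The test functions of the nondecreasing sequence $\max(\vphi_1,\dots,\vphi_n)$ form a countable set $T\subseteq\BX$, so $\zero\in\overline{T}\subseteq\partlims(T)$. By Lemma \ref{test}, that sequence, and hence $(\vphi_n)$, is dominated on $X$.

Thus Lemma \ref{diag} applies to the Borel $\sigma$-algebra. If $A\subseteq\BX$ is countable and $f\in\overline{A}$, then $f\in\partlims(A)$, so a sequence from $A$ converges to $f$ on $\dom(f)=X$.
\end{proof}

\begin{rem}
The same two steps settle Miller's Problem in its original form, which concerns covers \cite[Theorem 2.7]{OT}. Let $\LI(\cU)$ be the closure of a family $\cU$ of sets under the operation $\liminf_k U_k=\bigcup_m\bigcap_{k\ge m}U_k$. Assume that $X\in\LI(\cU)$ whenever $\cU$ is a countable family of Borel sets and each finite subset of $X$ lies in a member of $\cU$. The claim is that each such $\cU$ contains a sequence with $\liminf_k U_k=X$.

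Given Borel functions $\vphi_1\le\vphi_2\le\cdots$ and $N\in\N$, let $\cU_N=\{\vphi_n^{-1}[F] : n\ge N,\ |F|\le n\}$. By the two cases in Lemma \ref{test}, $\liminf_k\vphi_{n_k}^{-1}[F_k]$ is in $\cU_N$ if $n_k\ge N$ is constant, and is small if $n_k$ is strictly increasing. So every set in $\LI(\cU_N)$, and in particular $X$, is contained in a member of $\cU_N$ up to a small set. This gives a number $h(N)$ with $\vphi_N\le h(N)$ outside a small set $Y_N$. Then $X\setminus\bigcup_N Y_N$ is small, and hence so is $X$. Thus Lemma \ref{diag} applies.

Now let $A=\{\chi_U : U\in\cU\}$. The sets on which some member of $\partlims(A)$ is identically $1$ are closed under $\liminf$, so $\one\in\partlims(A)$. By Lemma \ref{diag}, $\chi_{U_k}\to\one$ for some $U_k\in\cU$, as claimed.
\end{rem}

\section{Baire class 1 functions (arbitrary spaces)}\label{Baire}

Let $\BaireX\subseteq\R^X$ be the space of pointwise limits of sequences from $\CX$. In response to a question of Hern\'andez, Orenshtein and Tsaban proved the following theorem for perfectly normal spaces \cite[Theorem 3.1]{OT}. They invoke results from \cite{BRR, ST} to see that every Borel set is $F_\sigma$. That domination collapses the Borel hierarchy is known from those papers. We prove directly the form of this fact that we need.

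\begin{thm}
Let $X$ be any topological space such that $\overline{A}\subseteq\partlims(A)$ for every countable $A\subseteq\BaireX$, the closure being taken in $\BaireX$. Then $\BaireX$ is countably Fr\'echet--Urysohn. If $X$ is perfectly normal, then $\BX=\BaireX$, so $\BX$ is countably Fr\'echet--Urysohn as well.
\end{thm}

\begin{proof}
Let $\Sigma=\{E\subseteq X : \chi_E\in\BaireX\}$. This is an algebra of sets, because $\BaireX$ is a ring containing the constants. Suppose that functions $\vphi_n\colon X\to\N$ have all their fibers in $\Sigma$. Then so do the functions $\max(\vphi_1,\dots,\vphi_n)$, whose test functions are therefore in $\BaireX$. The hypothesis and Lemma \ref{test} give:
\begin{equation}\label{dom}
\text{Every sequence of functions $X\to\N$ with fibers in $\Sigma$ is dominated on $X$.}
\end{equation}

A \emph{zero set} is a set $u^{-1}(0)$ with $u\colon X\to[0,\infty)$ continuous. It belongs to $\Sigma$, since $\max(0,1-nu)$ converges to its characteristic function. Zero sets are closed under finite unions and countable intersections. Thus, if $f$ is the pointwise limit of functions $c_k\in\CX$ and $r\in\R$, then
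\begin{equation}\label{level}
\{f>r\}=\bigcup_{j,m}\ \bigcap_{k\ge m}\{c_k\ge r+1/j\}
\end{equation}
is a countable union of zero sets. In particular, so is every member of $\Sigma$.

Conversely, let $E$ be a countable union of zero sets $u_n^{-1}(0)$, which we may take to be increasing. Let $\vphi_n(x)$ be the least $m$ such that $u_n(x)\notin(0,1/m)$. The sets $\{\vphi_n\le m\}$ are zero sets, so \eqref{dom} provides a dominating function $h$. For each $x$ and all large $n$, either $u_n(x)=0$ or $h(n)u_n(x)\ge1$. Hence $\max(0,1-h(n)u_n)\to\chi_E$, and $E\in\Sigma$.

It follows that $\Sigma$ is the $\sigma$-algebra generated by the zero sets. By \eqref{level}, all members of $\BaireX$ are $\Sigma$-measurable. By \eqref{dom}, Lemma \ref{diag} applies to $\Sigma$, and the first assertion follows.

Lemma \ref{diag} with $A=\CX$ also shows that $\BaireX$ is closed under pointwise limits of sequences. Since it contains the $\Sigma$-measurable functions with finite range, it consists of all $\Sigma$-measurable real-valued functions. In a perfectly normal space the zero sets are the closed sets, so $\Sigma$ is the Borel $\sigma$-algebra and $\BaireX=\BX$.
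\end{proof}

\begin{thebibliography}{9}

\bibitem{BSZ} S. Bardyla, J. \v{S}upina and L. Zdomskyy, \emph{Ideal approach to convergence in functional spaces}, Transactions of the American Mathematical Society \textbf{376} (2023), 8495--8528.

\bibitem{BRR} L. Bukovsk\'y, I. Rec\l{}aw and M. Repick\'y, \emph{Spaces not distinguishing pointwise and quasinormal convergence of real functions}, Topology and its Applications \textbf{41} (1991), 25--40.

\bibitem{Ger} J. Gerlits, \emph{Some properties of $C(X)$, II}, Topology and its Applications \textbf{15} (1983), 255--262.

\bibitem{GN} J. Gerlits and Zs. Nagy, \emph{Some properties of $C(X)$, I}, Topology and its Applications \textbf{14} (1982), 151--161.

\bibitem{NSW} A. Nowik, M. Scheepers and T. Weiss, \emph{The algebraic sum of sets of real numbers with strong measure zero sets}, Journal of Symbolic Logic \textbf{63} (1998), 301--324.

\bibitem{OT} T. Orenshtein and B. Tsaban, \emph{Pointwise convergence of partial functions: The Gerlits--Nagy Problem}, Advances in Mathematics \textbf{232} (2013), 311--326; arXiv:1112.2373.

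\bibitem{Pyt} E. G. Pytkeev, \emph{On sequentiality of spaces of continuous functions}, Russian Mathematical Surveys \textbf{37} (1982), 190--191.

\bibitem{ST} M. Scheepers and B. Tsaban, \emph{The combinatorics of Borel covers}, Topology and its Applications \textbf{121} (2002), 357--382.

\bibitem{TZ} B. Tsaban and L. Zdomskyy, \emph{Hereditarily Hurewicz spaces and Arhangel'ski\u{\i} sheaf amalgamations}, Journal of the European Mathematical Society \textbf{14} (2012), 353--372.

\end{thebibliography}

\end{document}
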